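\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\begin{document}

\title[Isolated singularities for quasilinear Hartree equations]{Isolated singularities and symmetry without finite energy for critical quasilinear Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove theorems of Caffarelli--Gidas--Spruck type for the critical equation
\[
-\Delta_pu=\big(|x|^{-\sigma}*u^{p^*_\sigma}\big)u^{p^*_\sigma-1},\qquad p^*_\sigma=\frac{p(2N-\sigma)}{2(N-p)},
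\]
in the whole range $1<p<N$, $0<\sigma<N$, with no assumption on energy or decay. Every positive solution in $\R^N\setminus\{0\}$ is radially symmetric about some point. It is either an entire solution of finite energy or comparable to $|x|^{-(N-p)/p}$ at all scales. In a punctured ball, with arbitrary nonnegative data outside, the singularity is either removable or of exactly this order, and in the second case the solution is asymptotically radial. A corresponding alternative holds at infinity. In place of moving planes and the Kelvin transform, we test the equation with difference quotients of running minima, taken along parallel lines and along rays.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation and its singular solutions}

Let $N\ge2$, $1<p<N$ and $0<\sigma<N$, and put
\[
q:=p^*_\sigma=\frac{p(2N-\sigma)}{2(N-p)},\qquad p^*:=\frac{Np}{N-p},\qquad \gamma:=\frac{N-p}{p},\qquad \gamma_h:=\frac{N-p}{p-1}.
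\]
We consider
\begin{equation}\label{eq:main}
-\Delta_pu=\big(|x|^{-\sigma}*u^q\big)u^{q-1}.
\end{equation}
A \emph{positive solution in an open set $\Omega$} is a measurable function $u\ge0$ on $\R^N$ such that
\begin{equation}\label{eq:tail}
\int_{\R^N}u^q(1+|y|)^{-\sigma}\,dy<\infty,
\end{equation}
which is positive, continuous and of class $W^{1,p}_\loc$ in $\Omega$, and satisfies \eqref{eq:main} against test functions in $C_c^\infty(\Omega)$. Condition \eqref{eq:tail} only says that the convolution is not identically infinite. Such a solution is $C^1$ in $\Omega$. The equation is invariant under the \emph{rescalings} $u\mapsto\lambda^\gamma u(y+\lambda\,\cdot)$, and it has the singular solution
\begin{equation}\label{eq:explicit}
\Big(\frac{\gamma^p}{k_0}\Big)^{1/(2q-p)}|x|^{-\gamma},\qquad k_0:=\int_{\R^N}|e_1-y|^{-\sigma}|y|^{\sigma/2-N}\,dy .
\end{equation}

The model for the study of such singularities is the work of Caffarelli, Gidas and Spruck \cite{CGS} on $-\Delta u=u^{(N+2)/(N-2)}$. They showed that positive solutions in $\R^N\setminus\{0\}$ are radial, and that a nonremovable isolated singularity has order $|x|^{-(N-2)/2}$ and is asymptotically radial. For \eqref{eq:main} with $p=2$, singular solutions and their asymptotic symmetry were studied by Andrade, Feng, Piccione and Yang \cite{AFPY}. For the local equation $-\Delta_pu=u^{p^*-1}$, the classification of finite-energy solutions was completed by V\'etois \cite{Vetois} and Sciunzi \cite{Sciunzi}. Zhang \cite{Zhang} recently removed the energy assumption. H.~Yang \cite{Yang} then classified the isolated singularities and proved that global singular solutions are radial. The subcritical local problem is treated by Xu and Yang \cite{XuYang}.

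When the equation is both quasilinear and nonlocal, the known symmetry theory concerns entire solutions in $D^{1,p}(\R^N)$. Dai, Li and Liu \cite{DLL} obtained sharp decay and radial symmetry for $\sigma\le2p$. Le \cite{Le} covered $\sigma>2p$ when $q>1$, and found three different decay laws in that range. To our knowledge, the isolated singularities of \eqref{eq:main} have not been described for any $p\ne2$.

\subsection{Why singular solutions are different}

The moving planes in \cite{DLL,Le} start from a decay rate strictly faster than $|x|^{-\gamma}$, which \eqref{eq:explicit} does not have. For $p=2$ one creates such decay with the Kelvin transform, but the $p$-Laplacian has no such symmetry. The convolution causes further trouble. There is no ODE for radial solutions, and blow-up limits can acquire an extra constant in the potential. Moreover, where $u$ is small the right-hand side need not be small compared with $|x|^{-p}u^{p-1}$; this is the origin of the slow phase in \cite{Le}. So the regions between bubbles are not always governed by $p$-harmonic functions.

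\subsection{Main results}

All three theorems hold for every $N\ge2$, $1<p<N$ and $0<\sigma<N$. We call the origin \emph{removable} if $u$ extends to a positive solution across it.

\begin{theorem}[Global solutions]\label{thm:global}
Let $u$ be a positive solution of \eqref{eq:main} in $\R^N\setminus\{0\}$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The origin is removable, $u\in D^{1,p}(\R^N)$, and $u$ is radially symmetric and strictly decreasing about some point.
\item The function $u$ is radially symmetric and strictly decreasing about the origin, and for some $c,C>0$
\[
c\le|x|^\gamma u(x)\le C,\qquad c\le|x|^{\gamma+1}|\nabla u(x)|\le C\qquad\text{for all }x\ne0 .
\]
\end{enumerate}
\end{theorem}

In the next two results $\bar u(r)$ is the mean of $u$ over $\{|x|=r\}$. Outside the domain, $u$ is any nonnegative function satisfying \eqref{eq:tail}.

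\begin{theorem}[Isolated singularities]\label{thm:local}
Let $u$ be a positive solution of \eqref{eq:main} in $B_1\setminus\{0\}$. Either the origin is removable, or, as $x\to0$,
\begin{equation}\label{eq:singular}
u(x)\simeq|x|^{-\gamma},\qquad|\nabla u(x)|\simeq|x|^{-\gamma-1},\qquad u(x)=\bar u(|x|)\,(1+o(1)).
\end{equation}
In the second case, every sequence $r_n\to0$ has a subsequence along which $r_n^\gamma u(r_n\,\cdot)$ converges in $C^1_\loc(\R^N\setminus\{0\})$ to a solution as in Theorem \ref{thm:global}(ii).
\end{theorem}

\begin{theorem}[The singularity at infinity]\label{thm:exterior}
Let $u$ be a positive solution of \eqref{eq:main} in $\R^N\setminus\overline{B_1}$. Either
\[
u(x)+|x||\nabla u(x)|=O(|x|^{-b})\quad\text{as }|x|\to\infty,\qquad\text{for every }b<\min\{\gamma_h,N/q\},
\]
so that $u$ has finite energy near infinity, or \eqref{eq:singular} holds as $|x|\to\infty$. In the second case the last assertion of Theorem \ref{thm:local} holds for sequences $r_n\to\infty$.
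\end{theorem}

The decay laws of \cite{DLL,Le} thus belong to alternative (i) of Theorem \ref{thm:global}, where finite energy is now a conclusion. Singular solutions show no phase transition: their order is $|x|^{-\gamma}$ for all $p$ and $\sigma$, including the range $q\le1$. We do not classify the radial profiles in (ii). In particular we do not prove that $|x|^\gamma u$ is periodic in $\log|x|$, and we give no rate in \eqref{eq:singular}.

\subsection{Proof strategy and organization}

Section \ref{sec:prelim} contains local estimates. In Section \ref{sec:reflection} we use running minima along parallel lines to prove an inequality on hyperplanes. Section \ref{sec:symmetry} deduces radial symmetry when the energy in $B_R\setminus B_1$ is $o(R)$. In Section \ref{sec:limit} we average the same inequality over hyperplanes and find a radial solution among the limits of any blow-up profile. Section \ref{sec:descent} uses running minima along rays to show that a solution cannot fall far below $|x-x_0|^{-\gamma}$, as a bubble does, and then rise again. In Section \ref{sec:proofs} this one obstruction gives both the upper and the lower bounds.

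Several ideas are borrowed. Moving the intervals of a superlevel set according to their midpoints is continuous Steiner symmetrization \cite{Brock,CHVY}, which is applied to singular $p$-Laplace problems in \cite{XuYang}. The identity \eqref{eq:pair} for pairs of intervals, and the control of long intervals by averaging over directions, come from OpenAI's proof of the Lane--Emden conjecture \cite{OpenAI}. Guo, Hu, Peng and Yuan \cite{GHPY} kept the midpoint term of that identity as a symmetry defect and combined it with an $o(R)$ energy criterion, for the critical Lane--Emden system. The last two papers rely on the Newtonian representation of the solution, which is not available here. Our new tools are Propositions \ref{prop:reflection} and \ref{prop:descent}, in which the $p$-Laplacian enters mainly through convexity.

We write $S=S^{N-1}$. The notation $f\simeq g$ means that $f/g$ is bounded above and below by positive constants.

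\section{Preliminaries}\label{sec:prelim}

\subsection{The exponents and notation}

We shall use the relations
\begin{equation}\label{eq:exponents}
q\gamma=N-\frac\sigma2,\qquad\gamma(2q-p)=N+p-\sigma,\qquad\frac1q\Big(1-\frac{\sigma}{2N}\Big)=\frac1{p^*}=\frac1p-\frac1N,\qquad\frac p2<q<p^*.
\end{equation}
Put $K(x)=|x|^{-\sigma}$, $\rho=u^q$, $G(\xi)=|\xi|^p/p$ and $A(\xi)=|\xi|^{p-2}\xi$. By convexity,
\begin{equation}\label{eq:convex}
A(\xi)\cdot(\xi'-\xi)\le G(\xi')-G(\xi).
\end{equation}
To accommodate blow-up limits, in Sections \ref{sec:prelim}--\ref{sec:limit} a \emph{solution} is a positive solution of
\begin{equation}\label{eq:kappa}
-\Delta_pu=f:=Wu^{q-1},\qquad W:=K*\rho+\kappa,
\end{equation}
for some constant $\kappa\ge0$. No estimate will depend on $\kappa$. This class is invariant under rescaling, and so is the measure $\cE\,dx$, where $\cE:=|\nabla u|^p+W\rho$.

For $e\in S$ and $0\le\psi\in C^1_c(\Omega)$, test with $\psi\,(u(\cdot\pm he)-u)/h$, use \eqref{eq:convex} and let $h\to0$. The two resulting inequalities give
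\begin{equation}\label{eq:momentum}
\int\big(\partial_eu\,A(\nabla u)-G(\nabla u)e\big)\cdot\nabla\psi=\int\psi f\,\partial_eu .
\end{equation}

\subsection{Imported tools}

\begin{enumerate}[label=(T\arabic*)]
\item Bounded weak solutions of $-\Delta_pu=f$ with bounded $f$ satisfy interior $C^{1,\alpha}$ estimates \cite{DiBenedetto,Tolksdorf}.
\item There are $\beta,C>0$ such that positive supersolutions of $-\Delta_pu\ge0$ in $B_{2r}$ satisfy $|\{u>\tau\}\cap B_r|\le Cr^N(\inf_{B_r}u/\tau)^\beta$ for all $\tau>0$. Positive entire $p$-harmonic functions are constant \cite{Trudinger}.
\item If $p<s<p^*$, then $-\Delta_pu=u^{s-1}$ has no positive solution in $\R^N$ \cite{SerrinZou}.
\item Let $V\in L^s(B_r)$ with $s>N/p$. A positive continuous solution of $-\Delta_pu=Vu^{p-1}$ in $B_r\setminus\{0\}$ either extends to a continuous weak solution in $B_r$ or is comparable to $|x|^{-\gamma_h}$ near $0$ \cite{Serrin}.
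\item Let $M>0$ be continuous on an open set $\Omega\ne\R^N$, with $M\operatorname{dist}(\cdot,\partial\Omega)$ unbounded. Then there are $x_n\in\Omega$ such that $M(x_n)\operatorname{dist}(x_n,\partial\Omega)>2n$ and $M\le2M(x_n)$ on $B_{n/M(x_n)}(x_n)$ \cite[Lemma 5.1]{PQS}.
\end{enumerate}

\subsection{Local estimates and compactness}

\begin{lemma}\label{lem:local}
Let $u$ be a solution in $B_{2r}(y)$, and put $B=B_r(y)$ and $\underline u=\inf_Bu$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_B|\nabla\log u|^p\le Cr^{N-p}$.
\item $|B|^{-1}\int_BW\le C\inf_BW\le Cr^{-p}\underline u^{\,p-q}$, and $\underline u\le Cr^{-\gamma}$.
\item If $|\nabla\log u|\le L/r$ in $B$, then $u\le Cr^{-\gamma}$, $Wu^{q-p}\le Cr^{-p}$ and $\cE\le Cr^{-N}$ in $B_{r/2}(y)$. Moreover $u(y+r\,\cdot)/u(y)$ is bounded in $C^{1,\alpha}(B_{1/4})$. These constants also depend on $L$.
\end{enumerate}
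\end{lemma}

\begin{proof}
Testing with $\chi^pu^{1-p}$, where $\chi$ is a cut-off function, and using Young's inequality gives
\begin{equation}\label{eq:log}
\int\chi^p\big(|\nabla\log u|^p+Wu^{q-p}\big)\le C\int|\nabla\chi|^p .
\end{equation}
This proves (a). The first inequality in (b) holds for each function $K(\cdot-z)$, hence for $W$. By (T2), $\underline u\le u\le C\underline u$ on half of $B$, so the second follows from \eqref{eq:log}. The third then follows from $\inf_BW\ge cr^{N-\sigma}\underline u^q$ and \eqref{eq:exponents}.

In (c) we have $u\simeq\underline u$ on $B$. For $x\in B_{r/2}(y)$, the contribution of $B$ to $W(x)$ is at most $Cr^{N-\sigma}\underline u^q$, and the rest is at most $C\inf_BW$. Hence $W(x)\le C\inf_BW$. Now use (b) and (T1).
\end{proof}

\begin{lemma}\label{lem:puncture}
Let $u$ be a solution in $B_r\setminus\{0\}$. Then $\min\{u,\tau\}\in W^{1,p}_\loc(B_r)$ for all $\tau>0$. The equation may be tested with any bounded, compactly supported $\varphi\in W^{1,p}(B_r)$ which, near the origin, is nonnegative and vanishes on some set $\{u>\tau\}$. The function $s\mapsto\min_{|x|=s}u$ is nonincreasing.
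\end{lemma}

\begin{proof}
Since $p<N$, there are cut-offs $\chi_j\uparrow1$ that vanish near $0$ and satisfy $\|\nabla\chi_j\|_{L^p}\to0$. Inserting them in \eqref{eq:log} shows that $\nabla\log u\in L^p$ near $0$, which gives the first claim. For the second, test with $\chi_j\varphi$ and let $j\to\infty$. For the third, take $\varphi=(\tau-u)^+1_{B_s}$ with $\tau<\min_{|x|=s}u$. Then $\int f\varphi\le0$, so $\varphi=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $u_n$ be solutions in balls $B_{R_n}$ with $R_n\to\infty$. Assume that $\limsup_n\max_{\overline{B_M}}|\nabla\log u_n|<\infty$ for each $M$, and that $\liminf_n\max_{\overline{B_1}}|\nabla\log u_n|>0$. Then a subsequence converges in $C^1_\loc$ to a solution in $\R^N$.
\end{lemma}

\begin{proof}
Put $a_n=u_n(0)$, $\hat u_n=u_n/a_n$ and $\hat W_n=a_n^{q-p}W_n$, so that $-\Delta_p\hat u_n=\hat W_n\hat u_n^{q-1}$. By Lemma \ref{lem:local}(c), $a_n$ is bounded and $\hat W_n$ is locally bounded. Along a subsequence, $a_n\to a\ge0$ and $\hat u_n\to\hat u$ in $C^1_\loc$, where $\hat u$ is positive and nonconstant.

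Write $\hat W_n=a_n^{2q-p}K*(\hat u_n^q1_{B_M})+T_{n,M}$. Then $T_{n,M}(0)\le C$, and $T_{n,M}(x)=T_{n,M}(0)(1+O(|x|/M))$ for $|x|\le M/2$. Let $n\to\infty$ along a diagonal subsequence and then $M\to\infty$. We obtain
\[
-\Delta_p\hat u=(a^{2q-p}K*\hat u^q+\hat\kappa)\hat u^{q-1},\qquad\hat\kappa\ge0,
\]
where the convolution is finite if $a>0$ and absent if $a=0$.

Suppose $a=0$. Then $\hat\kappa>0$ by (T2). If $q>p$ this contradicts (T3). If $q\le p$, Lemma \ref{lem:local}(b) gives $\hat\kappa\le Cr^{-p}$ for every $r$, which is also impossible. Hence $a>0$, and $a\hat u$ is the required limit.
\end{proof}

\section{Chords and a reflection inequality}\label{sec:reflection}

In this section and the next, $u$ is either a solution in $\R^N$, or a solution in $\R^N\setminus\{0\}$ that tends to $\infty=:u(0)$ at the origin.

Fix $e\in S$ and write $x=(s,y)$ with $s=x\cdot e$. A \emph{chord} $I$ of level $\tau>0$ is a connected component of the intersection of $\{u>\tau\}$ with a line parallel to $e$. Let $m(I)$ be the $s$-coordinate of its midpoint. It is $\pm\infty$ for half-lines, and we set it equal to $-\infty$ for full lines. If $\partial_eu(x)\ne0$, exactly one chord $I_x$ ends at $x$, and we put $m(x)=m(I_x)$.

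Let $\nu$ be the measure on chords obtained by counting the chords of level $\tau$ on the line $y$ and integrating with respect to $d(\tau^q)\,dy$. By Sard's theorem on each line, $\partial_eu\ne0$ at the ends of $\nu$-almost every chord. The layer-cake formula and the one-dimensional area formula give, for $g\ge0$,
\begin{equation}\label{eq:layers}
\int\Big(\int_Ig\,ds\Big)d\nu(I)=\int g\rho\,dx,\qquad\int\sum_{x\in\partial I}g(x)\,d\nu(I)=\int g\,|\partial_e\rho|\,dx .
\end{equation}
A chord is \emph{regular} if it is bounded and $\partial_eu\ne0$ at both ends. By the implicit function theorem, a regular chord $I_x$ persists under small changes of $x$ and $e$ and under small $C^1$ changes of $u$. Its second endpoint is a $C^1$ function of $(x,e)$.

For bounded intervals $I,I'$ on distinct lines parallel to $e$, put
\[
F(I,I')=-\int_I\int_{I'}\partial_eK(x-x')\,ds'\,ds .
\]
This is antisymmetric in $(I,I')$, and
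\begin{equation}\label{eq:sign}
(m(I)-m(I'))F(I,I')>0\quad\text{if }m(I)\ne m(I'),\qquad F(I,I')=0\quad\text{otherwise}.
\end{equation}
Indeed, on the line of $I$ the function $\int_{I'}K(\cdot-x')\,ds'$ is even about $m(I')$ and strictly decreasing away from it, and $F$ is its value at the left end of $I$ minus its value at the right end. For a radial nonincreasing kernel the same argument gives the weak inequality.

Let $\Pi_\lambda=\{s=\lambda\}$. Let $\Gamma_\lambda$ be the set of $x$ such that $\partial_eu(x)\ne0$ and $\lambda$ lies strictly between $x\cdot e$ and $m(x)$.

\begin{proposition}[Reflection inequality]\label{prop:reflection}
For all $\lambda$ outside a countable set, and every $0\le\zeta\in C^1_c(\R^N)$ that is even about $\Pi_\lambda$ and nonincreasing in $|s-\lambda|$,
\begin{equation}\label{eq:reflection}
\int_{\Gamma_\lambda}\zeta f|\partial_eu|\le\int_{\Pi_\lambda}\zeta\big(G(\nabla u)-|\nabla u|^{p-2}(\partial_eu)^2\big)+\int_{\Gamma_\lambda}|\nabla\zeta||\nabla u|^p .
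\end{equation}
\end{proposition}

\begin{proof}
Exclude $\lambda=0$ and the countably many $\lambda$ for which $\{m(x)=\lambda\}$ has positive measure. Shift the coordinate $s$ so that the plane is $\Pi=\{s=0\}$, and write $\Gamma$ for $\Gamma_\lambda$. Put $u^*(s,y)=u(-s,y)$ and $w=\min\{u,u^*\}$. The function $w$ is locally Lipschitz, also when $u$ is singular.

\emph{Step 1: a Kato inequality.} Let $\varphi\ge0$ be Lipschitz, compactly supported and even in $s$. Let $\phi_\eps$ be smooth and nondecreasing, with $\phi_\eps=0$ on $(-\infty,-\eps]$ and $\phi_\eps(t)+\phi_\eps(-t)=1$. Test the equation with $\phi_\eps(u^*-u)\varphi$, which vanishes near the singular point, and reflect the integrals over $\{s<0\}$:
\begin{multline*}
\int_{s>0}\big(\phi_\eps A(\nabla u)+(1-\phi_\eps)A(\nabla u^*)\big)\cdot\nabla\varphi\\
=\int_{\R^N}f\phi_\eps\varphi+\int_{s>0}\phi_\eps'\,\big(A(\nabla u^*)-A(\nabla u)\big)\cdot\nabla(u^*-u)\,\varphi .
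\end{multline*}
The last integrand is nonnegative. Consider a line on which $\partial_eu(0,y)\ne0$. At $s=0$ the function $u^*-u$ vanishes with slope $-2\partial_eu$, and the scalar product equals $4|\nabla u|^{p-2}(\partial_eu)^2$. As $\eps\to0$, the variation of $\phi_\eps(u^*-u)$ just to the right of $s=0$ tends to $1/2$. So the lower limit of the integral over this line is at least $|\nabla u|^{p-2}|\partial_eu|\varphi$, evaluated at $(0,y)$. Also $\nabla u=\nabla u^*$ a.e.\ on $\{u=u^*\}$. Fatou's lemma now gives
\begin{equation}\label{eq:kato}
\int_{\{u<u^*\}}f\varphi+\int_\Pi|\nabla u|^{p-2}|\partial_eu|\,\varphi\le\int_{s>0}A(\nabla w)\cdot\nabla\varphi .
\end{equation}

\emph{Step 2: discrete running minima.} For small $h>0$ define, on each line,
\[
v_h(s)=\max\{u(s),u(-s),u(0)\}\quad(-h\le s\le0),\qquad v_h(s)=\min\{w(s),v_h(s-h)\}\quad(s>0).
\]
Since $v_h(-h)\ge w(0)$, this function is locally Lipschitz in $(s,y)$. For $s\ge0$ put
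\[
\varphi_h(s)=\frac{v_h(s-h)-v_h(s)}h\ge0,
\]
and extend $\varphi_h$ evenly. On $\{\varphi_h>0\}$ we have $v_h=w$, and $\nabla\varphi_h=0$ a.e.\ elsewhere. By \eqref{eq:convex} and the monotonicity of $\zeta$,
\[
\int_{s>0}\zeta A(\nabla w)\cdot\nabla\varphi_h\le\frac1h\int_{s>0}\zeta\big(G(\nabla v_h(\cdot-he))-G(\nabla v_h)\big)\le\frac1h\int_{-h<s<0}\zeta(\cdot+he)\,G(\nabla v_h).
\]
The upper limit of the right-hand side as $h\to0$ is at most $\int_\Pi\zeta G(\nabla u)$.

\emph{Step 3: passage to the limit.} The functions $\varphi_h$ are locally uniformly bounded, and $\varphi_h\to|\partial_eu|$ on $\Pi$. Let $v(s)=\min_{[0,s]}w$. If $w(s)>v(s)$, then $\varphi_h(s)=0$ for small $h$. If $w(s)=v(s)$, then
\[
v(s-h)-v(s)\le h\varphi_h(s)\le w(s-h)-w(s).
\]
Hence $\varphi_h\to-\partial_sv$ a.e.\ in $\{s>0\}$.

Where $\partial_sv<0$, the function $u$ exceeds $w(x)$ on the open segment joining $x$ to its mirror image $x^*$. Thus, for a.e.\ such $x$, we have $x\in\Gamma$ if $u(x)<u(x^*)$, $x^*\in\Gamma$ if $u(x)>u(x^*)$, and $m(x)=0$ if the two values agree. The last case occurs on a null set. Conversely, if $x\in\Gamma$, then $u(x)<u(x^*)$ and $|\partial_sv|=|\partial_eu(x)|$ at whichever of $x,x^*$ lies in $\{s>0\}$. Taking $\varphi=\zeta\varphi_h$ in \eqref{eq:kato} and letting $h\to0$ gives \eqref{eq:reflection}.
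\end{proof}

\section{Symmetry under sublinear energy growth}\label{sec:symmetry}

\begin{proposition}\label{prop:sublinear}
If $\liminf_{R\to\infty}R^{-1}\int_{B_R\setminus B_1}\cE=0$, then $u$ is radial about some point, with $u'(r)<0$ for $r>0$. If $u$ is singular, this point is the origin.
\end{proposition}

We first reduce the conclusion to a statement about midpoints.

\begin{lemma}\label{lem:rigidity}
Suppose that, for every $e\in S$, all regular chords parallel to $e$ have the same value $\lambda(e)$ of $m$. Then the conclusion of Proposition \ref{prop:sublinear} holds.
\end{lemma}

\begin{proof}
The directions that admit a regular chord form an open set, on which $\lambda$ is $C^1$. Put $z(e)=\lambda(e)e+\nabla_S\lambda(e)$. If $I_x$ is regular for the direction $e$, then the identity
\[
u\big(x+2(\lambda(e)-x\cdot e)e\big)=u(x)
\]
holds for all nearby $(x,e)$. Differentiating in $x$ shows that the gradients at the two endpoints are mirror images. Differentiating in $e$ along $e'\perp e$ then gives
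\[
((z(e)-x)\cdot e)\,\partial_{e'}u(x)=((z(e)-x)\cdot e')\,\partial_eu(x).
\]
The numbers $(z(e)-x)\cdot e$ and $\partial_eu(x)$ are nonzero and have the same sign. So $\nabla u(x')$ is a positive multiple of $z(e)-x'$ for all $x'$ near $x$. Since $N\ge2$, at most one point has this property near a given $x$.

By (T2) and Lemma \ref{lem:local}(b), $|\{u>\tau\}\cap(B_{2R}\setminus B_R)|=o(R^N)$ for each $\tau>0$. Hence, if $\nabla u(x)\ne0$, the chord $I_x$ is bounded for a.e.\ $e$. By Sard's theorem on lines, it is therefore regular for a.e.\ pair $(x,e)$ with $\nabla u(x)\ne0$. By Fubini's theorem and the previous paragraph, $z(e)$ equals a fixed point $z$ for a.e.\ $e$, and $\nabla u(x)$ is a nonnegative multiple of $z-x$ almost everywhere. So $u$ is radial and nonincreasing about $z$, and $z=0$ if $u$ is singular. Finally $(r^{N-1}|u'|^{p-1})'=r^{N-1}f>0$, which gives $u'<0$.
\end{proof}

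\begin{proof}[Proof of Proposition \ref{prop:sublinear}]
Fix $e$ and a value $\lambda>0$ allowed in Proposition \ref{prop:reflection}. For large $R$, let $\zeta$ be radial and nonincreasing about $\lambda e$, equal to $1$ on $B_{R/4}(\lambda e)$, supported in $B_{R/2}(\lambda e)$, and such that $|\nabla\zeta|\le C/R$. Put
\[
\delta_R=\frac1R\Big(1+\int_{B_R\setminus B_1}\cE\Big).
\]
In this proof, constants may depend on $u$.

By approximation, \eqref{eq:momentum} applies to $\psi=\zeta1_{\{s>\lambda\}}$. It shows that the integral over $\Pi_\lambda$ in \eqref{eq:reflection} equals $-\int_{s>\lambda}\zeta f\partial_eu+O(\delta_R)$. Moreover
\[
1_{\Gamma_\lambda}|\partial_eu|+1_{\{s>\lambda\}}\partial_eu=1_{\{m>\lambda\}}\partial_eu\quad\text{a.e.}
\]
Therefore
\begin{equation}\label{eq:force}
\int_{\{m>\lambda\}}\zeta W\,\partial_e\rho\le C\delta_R .
\end{equation}
This integral converges absolutely, because $\{m>\lambda\}\subset\Gamma_\lambda\cup\{s\ge\lambda\}$ stays away from the singular point.

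Use the second formula in \eqref{eq:layers} for $\partial_e\rho$ and the first for $K*\rho$. The left-hand side of \eqref{eq:force} becomes the absolutely convergent integral
\[
-\iint_{m(I)>\lambda}\Big(\int_I\int_{I'}\partial_e\big[\zeta(x)K(x-x')\big]\,ds'\,ds\Big)d\nu(I')\,d\nu(I),
\]
plus a term from $\kappa$ that is bounded by $\kappa\int|\nabla\zeta|\rho\le C\delta_R$. The part containing $\partial_e\zeta$ is bounded by $\int|\nabla\zeta|W\rho\le C\delta_R$. In the other part we replace $\zeta(x)$ by $\min\{\zeta(x),\zeta(x')\}$. The error is at most
\[
\iint(\zeta(x)-\zeta(x'))^+|\nabla K(x-x')|\rho(x)\rho(x')\le\frac CR\int_{B_R}\int_{|x'|>R/8}K(x-x')\rho(x)\rho(x')\le C\delta_R,
\]
where \eqref{eq:tail} handles the points $x\in B_1$. What remains is the integral over $\{m(I)>\lambda\}$ of
\[
F_\zeta(I,I')=\int_0^1F\big(I\cap\{\zeta>t\},\,I'\cap\{\zeta>t\}\big)\,dt .
\]
By the bounds just obtained, $F_\zeta$ is absolutely integrable on that set. It is antisymmetric, so the pairs with $m(I')>\lambda$ cancel.

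The sets $\{\zeta>t\}$ are balls centered on $\Pi_\lambda$, and intersecting a chord with such a ball cannot move its midpoint across $\Pi_\lambda$. By \eqref{eq:sign}, $F_\zeta\ge0$ whenever $m(I')\le\lambda<m(I)$. Letting $R\to\infty$ along a sequence with $\delta_R\to0$, we get
\[
\iint_{\substack{I,I'\text{ bounded}\\ m(I')<\lambda<m(I)}}F(I,I')\,d\nu\,d\nu=0 .
\]
By persistence and \eqref{eq:sign}, no two regular chords have midpoints on opposite sides of $\Pi_\lambda$. This holds for a dense set of $\lambda>0$ and, replacing $e$ by $-e$, for a dense set of $\lambda<0$. Lemma \ref{lem:rigidity} applies.
\end{proof}

\section{Radial limits of entire solutions}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Let $u$ be a solution in $\R^N$ with $|\nabla\log u|$ bounded. Then some sequence of rescalings of $u$ converges in $C^1_\loc$ to a solution in $\R^N$ that is radial about the origin, with negative radial derivative.
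\end{proposition}

Put $E(R)=\int_{B_R}\cE$, and let $\langle\cdot\rangle$ denote the mean over $e\in S$. For $\delta>0$ define the \emph{defect measure} by
\[
\mu_\delta(X)=\Big\langle\iint(m(I)-m(I'))F(I,I')\,d\nu\,d\nu\Big\rangle,
\]
where the integral runs over pairs of chords such that $\operatorname{diam}(I\cup I')<\delta$ and the midpoint of $I$ lies in $X$. It is nonnegative by \eqref{eq:sign}. It is invariant under rescaling when $\delta$ is rescaled as a length.

\begin{lemma}\label{lem:virial}
There are $a_0,C>0$ such that every solution in $\R^N$ satisfies
\[
\mu_{\eps^2}(B_1)\le C\eps E(5)+C\eps^{-a_0}\qquad(0<\eps<1/C).
\]
\end{lemma}

\begin{proof}
Write $\cR$ for any quantity, possibly depending on $e$, such that $\langle|\cR|\rangle\le C\eps E(5)+C\eps^{-a_0}$. Call a chord \emph{short} if its length is at most $\eps^2$.

\emph{Step 1: most chords are short.} Let $\underline u=\inf_{B_5}u$, so that $\underline u\le C$, and let $T=\eps^{-(2N+1)/\beta}\underline u$. By (T2), $|\{u>T\}\cap B_5|\le C\eps^{2N+1}$. Fix $x\in B_4$. By polar coordinates, the directions $e$ for which one of the open segments from $x$ to $x\pm\eps^2e/2$ lies in $\{u>T\}$ have measure at most $C\eps$. For all other directions, every chord of level greater than $T$ whose closure contains $x$ is short.

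Let $\rho_e(x)\le\rho(x)$ be the $d(\tau^q)$-measure of the levels $\tau<u(x)$ whose chord through $x$ is short. Then $\langle\rho-\rho_e\rangle\le T^q+C\eps\rho$ on $B_4$. By Lemma \ref{lem:local}, $\int_{B_4\cap\{u\le T\}}|\nabla u|^p\le CT^p$ and $\int_{B_4}W\le C\underline u^{\,p-q}$. Hence, for a suitable $a_0$,
\begin{equation}\label{eq:errors}
\int_{B_4\cap\{\partial_eu\ne0\}}|\nabla u|^p\min\{|I_x|,1\}=\cR,\qquad\int_{B_4}W(\rho-\rho_e)=\cR .
\end{equation}
The H\"older and Sobolev--Poincar\'e inequalities for $(u-T)^+$ give $\int_{B_5}u^p\le CT^p+C\eps^pE(5)$. By Young's inequality, $\int_{B_3}u|\nabla u|^{p-1}=\cR$.

Fix $\eta\in C^1_c(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Testing with $\eta u$ now gives
\begin{equation}\label{eq:energy}
\int\eta|\nabla u|^p=\int\eta W\rho+\cR .
\end{equation}

\emph{Step 2: averaging over hyperplanes.} Let $\chi\in C_c^1(-1,1)$ be even, nonincreasing in $|s|$, and equal to $1$ on $[-\frac12,\frac12]$. Apply \eqref{eq:reflection} with $\zeta=\eta(\lambda,y)\chi(s-\lambda)$ and integrate in $\lambda$. A point $x$ belongs to $\Gamma_\lambda$ for an interval of values of $\lambda$ of length $|I_x|/2$. Put $\eta_I=\inf_I\eta$ and
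\[
Q_e=\int_{\text{short}}\eta_I\,\frac{|I|}2\sum_{x\in\partial I}W(x)\,d\nu(I).
\]
Discarding the other chords on the left, and using \eqref{eq:layers}, \eqref{eq:errors} and \eqref{eq:energy}, we find
\begin{equation}\label{eq:upper}
\frac1q\langle Q_e\rangle\le\Big(\frac1p-\frac1N\Big)\int\eta W\rho+\cR .
\end{equation}

\emph{Step 3: a lower bound for $Q_e$.} Write $W=K_0*\rho+W_1$, where $K_0=(K-\eps^{-\sigma})^+$. Then $|\nabla W_1|\le\sigma W_1/\eps$, so $W_1$ varies by a factor $1+O(\eps)$ on a short chord. By \eqref{eq:errors}, $W_1$ contributes at least $\int\eta W_1\rho+\cR$ to $Q_e$.

In $K_0*\rho$ we keep only the short chords $I'$. After symmetrizing, their contribution is at least
\[
\frac12\iint_{\text{short}\times\text{short}}\min\{\eta_I,\eta_{I'}\}\,\Sigma(I,I')\,d\nu\,d\nu,
\]
where
\[
\Sigma(I,I')=\frac{|I|}2\sum_{x\in\partial I}\int_{I'}K_0(x-x')\,ds'+\frac{|I'|}2\sum_{x'\in\partial I'}\int_IK_0(x-x')\,ds .
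\]
The formula $\frac{|I|}2\sum_{\partial I}g=\int_I(g+(s-m(I))g')\,ds$, used in each variable, gives
\begin{equation}\label{eq:pair}
\Sigma(I,I')=\int_I\int_{I'}k_e(x-x')\,ds'\,ds+(m(I)-m(I'))F_0(I,I').
\end{equation}
Here $k_e(z)=2K_0(z)+(z\cdot e)\partial_eK_0(z)$, and $F_0$ is $F$ with $K_0$ in place of $K$. The last term in \eqref{eq:pair} is nonnegative. On the pairs counted in $\mu_{\eps^2}(B_1)$ we have $F_0=F$ and $\eta_I=\eta_{I'}=1$.

In the first term, $|k_e|\le CK1_{B_\eps}$. So we may replace $\min\{\eta_I,\eta_{I'}\}$ by $\eta(x)$ with an error of at most $C\eps E(5)$. By \eqref{eq:errors}, we may then replace $\rho_e(x)\rho_e(x')$ by $\rho(x)\rho(x')$ with an error $\cR$. Since $\frac12\langle k_e\rangle=K_0-\frac{\sigma}{2N}K1_{B_\eps}$, we conclude that
\[
\langle Q_e\rangle\ge\Big(1-\frac\sigma{2N}\Big)\int\eta W\rho+\frac12\mu_{\eps^2}(B_1)+\cR .
\]
Compare this with \eqref{eq:upper}. The main terms cancel by \eqref{eq:exponents}, and the lemma follows.
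\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
After rescaling, $|\nabla\log u|\le1$. If $\liminf E(R)/R=0$, then $u$ itself is radial by Proposition \ref{prop:sublinear}. So assume that $E(R)\ge cR$ for large $R$. Define
\[
d(x)=\sup\{r>0:\ |\nabla\log u|\le1/r\text{ on }B_r(x)\}\in[1,\infty).
\]
This function is $1$-Lipschitz, and the maximum of $|\nabla\log u|$ on $\overline{B_{d(x)}(x)}$ is $1/d(x)$. By Lemma \ref{lem:local}(c), $\cE\le Cd^{-N}$.

Put $b=\min\{1/(6N),1/(2a_0)\}$, $\vartheta=b/2$ and $\cN(R)=\int_{B_R}d^{-N-\vartheta}$. For large $R$ we have $E(R)\le CR^\vartheta\cN(R)$, hence $cR^{1-\vartheta}\le\cN(R)\le CR^N$. Polynomial growth provides a sequence $R=R_n\to\infty$ with $\cN(10R)\le C\cN(R)$. Apply Lemma \ref{lem:virial} at scale $2R$ with $\eps=R^{-b}$. With $\delta=2R^{1-2b}$ we get
\begin{equation}\label{eq:smalldefect}
\mu_\delta(B_{2R})\le CR^{\vartheta-b}\cN(R)+CR^{1/2}=o(\cN(R)).
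\end{equation}
Let $X=\{x\in B_R:d(x)\le R^{1-3b}\}$. The set $B_R\setminus X$ contributes at most $CR^{3bN}=o(\cN(R))$ to $\cN(R)$.

Fix $M\in\mathbb N$ and write $B^M_x=B_{Md(x)}(x)$. For large $R$ and $x\in X$, this ball lies in $B_{2R}$ and has diameter less than $\delta$. If $x'\in B^M_x$, then $d(x')+|x-x'|\le(2M+1)d(x)$. By Fubini's theorem, every measure $\mu\ge0$ therefore satisfies
\[
\int_X\mu(B_x^M)\,d(x)^{-N-\vartheta}\,dx\le C_M\int_{B_{2R}}d^{-\vartheta}\,d\mu .
\]
For $\mu=d^{-N}dx$ the right-hand side is at most $C_M\cN(R)$. For $\mu=\mu_\delta$ it is $o(\cN(R))$, by \eqref{eq:smalldefect} and $d\ge1$. Chebyshev's inequality and a diagonal argument give points $x_n$ such that, for every $M$,
\[
\limsup_n\int_{B^M_{x_n}}d^{-N}<\infty,\qquad\mu_\delta(B_{x_n}^M)\to0 .
\]

Let $u_n=d(x_n)^\gamma u(x_n+d(x_n)\,\cdot)$, and let $d_n$ be the corresponding function $d$. Then $\int_{B_M}d_n^{-N}$ is bounded for each $M$. Since $d_n$ is $1$-Lipschitz and $|y|^{-N}$ is not integrable at $0$, the functions $d_n$ are bounded below on compact sets. By Lemma \ref{lem:compact}, a subsequence of $u_n$ converges to a solution $u_\infty$.

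Suppose that two parallel regular chords of $u_\infty$ have different values of $m$. By persistence and \eqref{eq:sign}, the defect of $u_n$ in some fixed ball $B_M$ is then bounded below, contrary to the choice of $x_n$. So Lemma \ref{lem:rigidity} applies to $u_\infty$, and a translation moves its center to the origin.
\end{proof}

\section{Running minima along rays}\label{sec:descent}

\subsection{Cylindrical coordinates}

Fix a center $x_0$ and an orientation $\pm$. Write $x=x_0+e^{\pm t}\theta$ with $(t,\theta)\in\R\times S$, and put $U=|x-x_0|^\gamma u$. By \eqref{eq:exponents}, the weak form of \eqref{eq:main} becomes
\begin{equation}\label{eq:cyl}
\int A(DU)\cdot D\varphi=\int\cW U^{q-1}\varphi,\qquad DU=(U_t\mp\gamma U,\nabla_\theta U),\qquad\cW=\cK*U^q .
\end{equation}
Here integrals are taken with respect to $dt\,d\theta$, and $\cK*$ is the symmetric integral operator with kernel
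\[
\cK=\big(2\cosh(t-t')-2\theta\cdot\theta'\big)^{-\sigma/2}.
\]
The kernel is even and decreasing in $t-t'$, and $\cK*1=k_0$. For $|t-t'|\ge1$ we have $\cK\simeq|\partial_t\cK|\simeq e^{-\sigma|t-t'|/2}$.

Let $g$ be absolutely continuous in $t$, with $g(-\infty,\theta)=0$ and with $\int|g_t|\,dt$ bounded uniformly in $\theta$. Write $g=\int_{-\infty}^tg_t$ and symmetrize. With $g_\infty=g(+\infty,\cdot)$, the evenness of $\cK$ gives
\begin{equation}\label{eq:self}
\int(\cK*g)\,g_t=\frac12\int_S\int_S\Big(\int_\R\cK\,dt\Big)g_\infty(\theta)g_\infty(\theta')\le\frac{k_0}2\int_Sg_\infty^2 .
\end{equation}

\begin{lemma}\label{lem:radial}
Let $u$ be a radial solution of \eqref{eq:kappa} in $\R^N\setminus\{0\}$ with $u'<0$, and let $x_0=0$. Suppose that $U=U(t)$ is bounded, and that $U$ and $U'$ decay exponentially as $t\to-\infty$. If the orientation is $-$, assume $\kappa=0$. Then $\liminf_{t\to+\infty}U=0$.
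\end{lemma}

\begin{proof}
Suppose that the lower limit is $\ell>0$. For the orientation $+$, Lemma \ref{lem:local}(b) gives $\kappa\le Cr^{-\sigma/2}$ for large $r$, so $\kappa=0$ in both cases. Put $P=\gamma U\mp U'>0$, $g=U^q$ and $k=\int_S\cK\,d\theta'$. Then $U\in C^2$ and
\begin{equation}\label{eq:ode}
\pm(P^{p-1})'+\gamma P^{p-1}=(k*g)U^{q-1},\qquad\Big(\frac{p-1}pP^p-\gamma UP^{p-1}\Big)'=-\frac1q(k*g)g' .
\end{equation}
There are $t_n\to\infty$ with $U(t_n)\to\ell$, $U'(t_n)\to0$ and $\liminf U''(t_n)\ge0$. To find them, minimize $U$ plus a small quadratic term near points where $U$ is close to $\ell$. The first equation at $t_n$ gives $k_0\ell^{2q}\le\gamma^p\ell^p$. The second gives
\[
\frac1q\int_{-\infty}^{t_n}(k*g)g'\longrightarrow\frac{\gamma^p}p\ell^p .
\]
Now split $g$ into $g(\min\{t,t_n\})$ and a remainder. By \eqref{eq:self} and an integration by parts,
\[
\int_{-\infty}^{t_n}(k*g)g'=\frac{k_0}2g(t_n)^2-\iint_{t'<t_n<t}|k'(t-t')|\,\big(g(t)-g(t_n)\big)\big(g(t')-g(t_n)\big).
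\]
The weight $|k'|$ has mass $k_0/2$ on this region, and mass $o(1)$ on the part where $t'<t_n/2$. On the rest, both differences are bounded and at least $-o(1)$. Hence
\[
\frac{\gamma^p}p\ell^p\le\frac{k_0}{2q}\ell^{2q}\le\frac{\gamma^p}{2q}\ell^p,
\]
which contradicts $2q>p$.
\end{proof}

\subsection{Descents}

Fix a large constant $\Lambda_0=\Lambda_0(N,p,\sigma)$, to be specified below. We say that $U$ has a \emph{descent} on $[t_*,t_0]$, where $t_0\ge t_*+2$, if $U$ is positive and $C^1$ near $[t_*,t_0]\times S$ and, for all $\theta$,
\[
U_t(t_0,\theta)<0,\qquad U(t,\theta)>U(t_0,\theta)\quad(t_*\le t<t_0),\qquad\min_{[t_*,t_*+1]\times S}U>\Lambda_0\max_SU(t_0,\cdot).
\]
Its \emph{height} is $\max_SU(t_0,\cdot)$. Having a descent of height less than $\eps$ is stable under small $C^1$ perturbations. It is also preserved by rescaling, with the center moved accordingly.

We consider two kinds of \emph{hole} $H$ with \emph{collar} $H'$:
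\begin{enumerate}[label=(H\arabic*)]
\item $H=\{t\ge T\}$ and $H'=\{T-2<t<T\}$ for some $T$;
\item the orientation is $+$, $|x_0|\ge8$, and in the original variables $H=\overline{B_2}$ and $H'=B_4\setminus\overline{B_2}$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:collar}
\int_H\cK(\cdot,z)\le C(N,\sigma)\int_{H'}\cK(\cdot,z)\qquad\text{for }z\notin H\cup H'.
\end{equation}
For (H1) this follows from $\cK\simeq e^{-\sigma|t-t'|/2}$. For (H2), the measure $\cK\,dt\,d\theta$ is a multiple of $|x-x_0|^{\sigma/2-N}|x-z|^{-\sigma}dx$. Here $|x-x_0|\simeq|x_0|$ on $B_4$, $|x-z|\ge|z|/2$ on $H$, and $|x-z|\le2|z|$ on $H'$.

\begin{proposition}[Obstruction to descents]\label{prop:descent}
There are $\eps_0,\Lambda>0$, depending only on $N,p,\sigma$, such that the following conditions cannot all hold when $0<\eps\le\eps_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u$ is a positive solution of \eqref{eq:main} at the points of the cylinder outside $H$, with the possible exception of one point in $\{t>t_0\}$.
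\item $U$ has a descent on $[t_*,t_0]$ of height less than $\eps$, $H\cup H'\subset\{t>t_0+1\}$, and $U\ge\Lambda\eps$ on $H'$.
\item $U$ and $|\nabla\log U|$ are bounded on $\{t\le t_0\}$, and $\liminf_{t\to-\infty}\max_SU(t,\cdot)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\eps_0$ with $k_0\eps_0^{2q-p}\le\gamma^p$, take $\Lambda>1$, and assume (i)--(iii). On $\{t\ge t_0\}$ let $\tilde U=\min\{U,\eps\}$ outside $H$ and $\tilde U=\eps$ on $H$. Then $\tilde U=\eps$ on $H\cup H'$, and $\tilde U\in W^{1,p}_\loc$ by Lemma \ref{lem:puncture}. Put $V=V_h=U$ for $t\le t_0$. For $t>t_0$ put
\[
V(t,\theta)=\min_{[t_0,t]}\tilde U(\cdot,\theta),\qquad V_h(t,\theta)=\min\{\tilde U(t,\theta),V_h(t-h,\theta)\}.
\]
We ignore the ray through the exceptional point. Let $V_\infty=V(+\infty,\cdot)$. For small $h$, the descent conditions show that $V_h$ is continuous across $t=t_0$, so $V_h\in W^{1,p}_\loc$. They also give $V\le V_h<\eps$ for $t\ge t_0$.

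Let $\varphi_h=(V_h(\cdot-h)-V_h)/h$. Wherever $\varphi_h\ne0$ we have $V_h=U$. On $\{t>t_0\}$, the function $\varphi_h$ is nonnegative, vanishes on $H\cup H'\cup\{U\ge\eps\}$, and has integral at most $\eps$ along each ray.

\emph{Step 1: testing the equation.} By (iii) there are $s_n\to-\infty$ such that $U(s_n+\cdot)\to0$ in $C^1_\loc$. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\xi_n=1-\zeta(t-s_n)$, $\zeta_L=\zeta(t-L)$ and $\chi=\xi_n\zeta_L$. By Lemma \ref{lem:puncture} we may test \eqref{eq:cyl} with $\chi\varphi_h$. Since $D$ is linear and commutes with translations in $t$, \eqref{eq:convex} gives
\begin{equation}\label{eq:test}
\int\chi\cW U^{q-1}\varphi_h\le\int\frac{\chi(t+h)-\chi(t)}h\,G(DV_h)+\int|\chi'||\varphi_h||DU|^{p-1}.
\end{equation}
The terms located near $t=s_n$ are $o_n(1)$, meaning that they tend to $0$ as $n\to\infty$, uniformly in $h$.

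Now let $L\to\infty$ with $h$ fixed. In case (H1), the part of the last integral near $t=L$ vanishes. In case (H2) it tends to zero by H\"older's inequality. Indeed, $\varphi_h$ is bounded and integrable on $\{t>t_0\}$, while Lemma \ref{lem:local}(a) bounds the integral of $|DU|^p$ over $\{U\le\eps\}\cap\{L<t<L+1\}$ uniformly in $L$.

The weight $\omega=(\zeta_L(t)-\zeta_L(t+h))/h$ is nonnegative and has integral $1$ in $t$. By convexity,
\[
pG(DV_h)\ge|\gamma V_h\mp\partial_tV_h|^p\ge\gamma^pV_h^p\mp\gamma^{p-1}\partial_t(V_h^p).
\]
Moreover, as $L\to\infty$,
\[
\Big|\int\omega\,\partial_t(V_h^p)\Big|=\frac1h\Big|\int\zeta_L'\,\big(V_h^p-V_h^p(\cdot-h)\big)\Big|\le C\int_{L<t<L+1}\varphi_h\longrightarrow0 .
\]
Since $V_h\ge V_\infty$ for $t\ge t_0$, \eqref{eq:test} yields
\[
\int\xi_n\cW U^{q-1}\varphi_h\le o_n(1)-\frac{\gamma^p}p\int_SV_\infty^p .
\]
At a.e.\ point of $\{t>t_0\}$ where $V_t<0$, we have $V=V_h=U$, and so $h\varphi_h\ge V(\cdot-h)-V$. Let $h\to0$, using Fatou's lemma on $\{t>t_0\}$ and dominated convergence elsewhere. We obtain
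\begin{equation}\label{eq:ray}
-\frac1q\int\xi_n\cW\,\partial_t(V^q)\le o_n(1)-\frac{\gamma^p}p\int_SV_\infty^p .
\end{equation}

\emph{Step 2: the self-interaction.} With $g=\xi_nV^q$, decompose
\[
\cW=\cK*g+\cK*\big((1-\xi_n)V^q\big)+\cK*(U^q-V^q).
\]
By \eqref{eq:self}, $\int\xi_n(\cK*g)\partial_t(V^q)\le\frac{k_0}2\int_SV_\infty^{2q}+o_n(1)$. The second term is $O(e^{-\sigma(t-s_n)/2})$ for $t\ge s_n$, so its contribution to \eqref{eq:ray} is $o_n(1)$. Here we use that $\partial_t(V^q)$ is bounded for $t\le t_0$, is integrable for $t>t_0$, and tends to zero on each set $\{|t-s_n|\le M\}$.

The function $U^q-V^q$ is supported in $\{t\ge t_0\}$ and is at least $-\eps^q$. By \eqref{eq:tail}, $\cK*|U^q-V^q|=O(e^{\sigma t/2})$ on $\{t\le t_0\}$, and on $\{t>t_0\}$ the factor $\partial_t(V^q)$ has a sign. So we may let $n\to\infty$ and use Fubini's theorem. With $\Psi=-\cK*\partial_t(V^q)$, this gives
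\begin{equation}\label{eq:key}
\frac1q\int_{t>t_0}(U^q-V^q)\,\Psi\le\int_S\Big(\frac{k_0}{2q}V_\infty^{2q}-\frac{\gamma^p}pV_\infty^p\Big)\le0 .
\end{equation}
The last inequality follows from $V_\infty\le\eps_0$ and $2q>p$.

\emph{Step 3: the sign of $\Psi$.} For $t>t_0$, an integration by parts over $\{t'<t_0\}$ gives
\[
\Psi=\int_{t'<t_0}|\partial_t\cK|\,a(t',\theta')+\int_{t'>t_0}\cK\,|\partial_{t'}(V^q)|,\qquad a(t',\theta')=U^q(t',\theta')-U^q(t_0,\theta').
\]
Let $\eps'$ be the height of the descent. Then $a^-\le(\eps')^q$, and $a^-$ is supported in $\{t'\le t_*\}$. On $[t_*,t_*+1]\times S$ we have $a\ge(\Lambda_0^q-1)(\eps')^q$. Therefore
\[
\int|\partial_t\cK|a^-\le C(\eps')^qe^{-\sigma(t-t_*)/2},\qquad\int|\partial_t\cK|a^+\ge c(\Lambda_0^q-1)(\eps')^qe^{-\sigma(t-t_*)/2}.
\]
We fix $\Lambda_0$ so that the first integral is at most half the second. Then $\Psi>0$ on $\{t>t_0\}$. On $\{t>t_0+1\}$ we have
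\[
\Psi\simeq\cK*\big(a^+1_{\{t<t_0\}}+|\partial_t(V^q)|1_{\{t>t_0\}}\big),
\]
with constants depending only on $N,\sigma$. In particular $\Psi$ is integrable there. The density in parentheses vanishes on $H\cup H'$, so \eqref{eq:collar} gives $\int_H\Psi\le C_1\int_{H'}\Psi$ with $C_1=C_1(N,\sigma)$.

Finally, $U^q-V^q$ is nonnegative outside $H$, at least $-\eps^q$ on $H$, and at least $(\Lambda^q-1)\eps^q$ on $H'$. If $\Lambda^q>1+C_1$, the left-hand side of \eqref{eq:key} is positive. This is a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By an \emph{end} we mean the origin for a positive solution of \eqref{eq:main} in $B_1\setminus\{0\}$, or infinity for one in $\R^N\setminus\overline{B_1}$.

\subsection{The upper bound}

\begin{proposition}\label{prop:gradient}
Near an end, $|\nabla\log u|\le C/|x|$. Consequently $u\le C|x|^{-\gamma}$ and $\cE\le C|x|^{-N}$ there.
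\end{proposition}

\begin{proof}
Suppose that the first bound fails. Apply (T5) to $M=|x|^{-1}+|\nabla\log u|$ on $B_{1/2}\setminus\{0\}$ or on $\R^N\setminus\overline{B_2}$. The resulting points $x_n$ tend to the end, and $\lambda_n=1/M(x_n)$ is $o(|x_n|)$. By Lemma \ref{lem:compact}, a subsequence of $\lambda_n^\gamma u(x_n+\lambda_n\,\cdot)$ converges to an entire solution $w$ of \eqref{eq:kappa} with $|\nabla\log w|\le2$. By Proposition \ref{prop:limit}, suitable rescalings of $w$ converge to a radial decreasing entire solution $w_\infty$.

Take the orientation $+$. The profile $U(t)$ of $w_\infty$ is bounded by Lemma \ref{lem:local}(b), so $\liminf_{t\to+\infty}U=0$ by Lemma \ref{lem:radial}. Let $t_0$ be the first positive time at which $U$ takes a given small regular value. Then $U$ has a descent on $[0,t_0]$. So $w_\infty$ has descents of arbitrarily small height.

Fix $\eps>0$. By stability, $w$ has a descent of height less than $\eps$ about some center $y$. Hence, for large $n$, so does $u$ about $x_0=x_n+\lambda_ny$, with $e^{t_0}=O(\lambda_n)=o(|x_n|)$. Condition (iii) of Proposition \ref{prop:descent} holds, because $u$ is positive and $C^1$ on the closed ball $\{|x-x_0|\le e^{t_0}\}$.

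If the end is the origin, use (H1) with $e^T=1/2$, the origin being the exceptional point. Then $U$ is bounded below on $H'$ independently of large $n$ and of $\eps$. If the end is infinity, use (H2). Then $\inf_{H'}U\ge c|x_0|^\gamma\to\infty$. In both cases, small $\eps$ and large $n$ contradict Proposition \ref{prop:descent}. The other two bounds follow from Lemma \ref{lem:local}(c).
\end{proof}

\subsection{Small ends}

\begin{lemma}\label{lem:small}
There is $\eps_1>0$ with the following property. Suppose that $\limsup|x|^\gamma u\le\eps_1$ at an end. If the end is the origin, then it is removable. If the end is infinity, then the first alternative of Theorem \ref{thm:exterior} holds.
\end{lemma}

\begin{proof}
Let $(N-\sigma)/q<a<\gamma<b<\min\{\gamma_h,N/q\}$, and let $\psi$ be a combination of $|x|^{-a}$ and $|x|^{-b}$ with positive coefficients. For a radial decreasing function,
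\[
-\Delta_p\psi=|\psi'|^{p-2}\Big(-(p-1)\psi''-\frac{N-1}r\psi'\Big),
\]
and the bracket is linear in $\psi$. Hence, with constants depending on $a,b$ but not on the coefficients,
\[
-\Delta_p\psi\ge c|x|^{-p}\psi^{p-1},\qquad K*\psi^q\le C|x|^{N-\sigma}\psi^q .
\]
At the origin take $\psi=|x|^{-a}+\eta|x|^{-b}$, and let $\tau_\eta$ be the maximum of $u/\psi$ on $\{0<|x|\le1/2\}$. At infinity take $\psi=|x|^{-b}+\eta|x|^{-a}$ and maximize on $\{|x|\ge2\}$. The maximum is attained at some point $x_\eta$, because $u/\psi\to0$ at the end.

Suppose that $\tau_\eta\to\infty$ as $\eta\to0$. Then $x_\eta$ tends to the end. Since $\nabla u(x_\eta)\ne0$ and $f$ is locally H\"older continuous, $u$ is $C^2$ near $x_\eta$. At $x_\eta$ we therefore have $Wu^{q-1}\ge c|x|^{-p}u^{p-1}$.

The region over which we maximized contributes at most $C|x|^{N-\sigma}u^q$ to $W(x_\eta)$. Its complement contributes $O(1)$ in the first case and $O(|x|^{-\sigma})$ in the second. Both are $o(|x|^{N-\sigma}u^q)$, because $qa>N-\sigma$ and $qb<N$. Thus $(|x|^\gamma u)^{2q-p}\ge c(a,b)>0$ at $x_\eta$.

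For one fixed pair $a,b$, this is impossible if $\eps_1$ is small. So $\tau_\eta$ is bounded, which gives $u=O(|x|^{-a})$ at the origin, or $u=O(|x|^{-b})$ at infinity. In particular $|x|^\gamma u\to0$, and the argument now applies to every pair $a,b$. With Proposition \ref{prop:gradient}, this settles the end at infinity.

At the origin, letting $a\downarrow(N-\sigma)/q$ gives $W=O(|x|^{-\delta})$ for each $\delta>0$. By Lemma \ref{lem:puncture}, $u$ is bounded below near $0$. Hence $Wu^{q-p}=O(|x|^{-\delta-\gamma(q-p)^+})$. Since $\gamma(q-p)=p-\sigma/2$, this potential belongs to $L^s$ near $0$ for some $s>N/p$. As $\gamma<\gamma_h$, (T4) shows that the origin is removable.
\end{proof}

\subsection{Symmetry}

\begin{proposition}\label{prop:symmetry}
Every positive solution of \eqref{eq:main} in $\R^N\setminus\{0\}$ is radial about some point, with $u'<0$. This point is the origin unless the origin is removable.
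\end{proposition}

\begin{proof}
By Proposition \ref{prop:gradient}, the maximum and minimum of $u$ on $\{|x|=r\}$ are comparable for small $r$. By Lemma \ref{lem:puncture} the minimum is monotone in $r$. So either $u\to\infty$ at the origin, or $u$ is bounded near it. In the second case the origin is removable by Lemma \ref{lem:small}. Proposition \ref{prop:gradient} at infinity gives $\int_{B_R\setminus B_1}\cE=O(\log R)$, and Proposition \ref{prop:sublinear} applies.
\end{proof}

\subsection{The lower bound and the conclusion}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:exterior}]
Take $x_0=0$, and choose the orientation for which the domain is $\{t<0\}$ and the end is $t=-\infty$. By Proposition \ref{prop:gradient}, $U$ and $|\nabla\log U|$ are bounded on $\{t\le-1\}$. Put $M(t)=\max_SU(t,\cdot)$.

If $t_n\to-\infty$ and $M(t_n)\ge c>0$, then by Lemma \ref{lem:local}(c) a subsequence of $U(t_n+\cdot)$ converges in $C^1_\loc$ to a bounded positive function $U_\infty$. By \eqref{eq:tail}, the region $\{t>-1\}$ contributes only $O(e^{\sigma t/2})$ to $\cW$ as $t\to-\infty$. So $U_\infty$ corresponds to a positive solution $u_\infty$ of \eqref{eq:main} in $\R^N\setminus\{0\}$. By Proposition \ref{prop:symmetry}, $u_\infty$ is radial about some point $z$.

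If $\limsup_{t\to-\infty}M\le\eps_1$, Lemma \ref{lem:small} gives the first alternative. So assume that $\limsup M>\eps_1$. We claim that $\liminf_{t\to-\infty}M>0$.

Suppose instead that $M(s_n)\to0$ for some $s_n\to-\infty$. Let $t_n$ be the largest $t<s_n$ with $M(t)=\eps_1$. Since $\log M$ is Lipschitz, $s_n-t_n\to\infty$. Hence the limit along $t_n$ satisfies $U_\infty\le\eps_1$ for $t\ge0$. Fix $\theta_0\in S$ and put $\ell(t)=\log U_\infty(t,\theta_0)$. Lemma \ref{lem:small}, applied to $u_\infty$ at the end $t=+\infty$, gives $U_\infty\le Ce^{-2\delta t}$ for $t\ge0$ and some $\delta>0$. We also have
\begin{equation}\label{eq:almostradial}
\partial_t\log U_\infty(t,\theta)-\ell'(t)\to0\qquad\text{uniformly in $\theta$, as }t\to+\infty .
\end{equation}
This is trivial if $z=0$. If $z\ne0$ and $t\to+\infty$ means $x\to0$, both terms tend to $-\gamma$. If it means $|x|\to\infty$, write
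\[
x\cdot\nabla\log u_\infty=\frac{x\cdot(x-z)}{|x-z|^2}\,\phi(\log|x-z|).
\]
By Proposition \ref{prop:gradient} and Lemma \ref{lem:local}(c), $\phi$ is bounded and uniformly continuous near $+\infty$, and \eqref{eq:almostradial} follows.

Choose $t_*$ so that the difference in \eqref{eq:almostradial} has modulus less than $\delta$ for $t\ge t_*$. For large $j$, let $t_0$ be the first time after $t_*$ at which $\ell(t)+\delta t=-j$. Then $\ell'(t_0)\le-\delta$, and $\ell(t)-\ell(t_0)\ge\delta(t_0-t)$ on $[t_*,t_0]$. So $U_\infty$ has a descent on $[t_*,t_0]$, whose height tends to zero as $j\to\infty$. For fixed $j$ and large $n$, the function $U$ then has a descent on $[t_n+t_*,t_n+t_0]$ of nearly the same height. Condition (iii) of Proposition \ref{prop:descent} holds because $\liminf M=0$. Using (H1) with $T=-2$, we reach a contradiction. This proves the claim.

It follows that $U\simeq1$ near the end. Every sequence $t_n\to-\infty$ thus has a subsequence whose limit satisfies $u_\infty\simeq|x|^{-\gamma}$ on $\R^N\setminus\{0\}$. By Proposition \ref{prop:symmetry}, each such limit is radial about the origin and has nonvanishing gradient. Since the convergence is in $C^1$ near the unit sphere, the remaining assertions in \eqref{eq:singular} follow. The gradient bounds pass to the limits, which therefore have all the properties in Theorem \ref{thm:global}(ii).
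\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Symmetry and strict monotonicity are given by Proposition \ref{prop:symmetry}.

Suppose that the origin is removable. Apply Lemma \ref{lem:radial} about the center of symmetry, with orientation $+$. It gives $\liminf_{|x|\to\infty}|x|^\gamma u=0$. So the first alternative of Theorem \ref{thm:exterior} holds, and $u\in D^{1,p}(\R^N)$. This is (i).

Suppose that the origin is not removable. By Theorem \ref{thm:local}, \eqref{eq:singular} holds as $x\to0$. If the first alternative of Theorem \ref{thm:exterior} held, Lemma \ref{lem:radial} with orientation $-$ would give $\liminf_{x\to0}|x|^\gamma u=0$, which is false. Hence \eqref{eq:singular} also holds at infinity. On compact annuli, $u$ and $|u'|$ are continuous and positive. This proves (ii).
\end{proof}

\end{document}
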